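\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainc}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\calA{{\mathcal A}}
\def\calR{{\mathcal R}}
\def\calV{{\mathcal V}}
\def\Movb{\overline{\operatorname{Mov}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Calabi--Yau threefolds with Picard number three]{A short proof of
Wilson's theorem on Calabi--Yau threefolds with Picard number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Calabi--Yau threefold of Picard number three, general in moduli,
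which has a smooth cubic form and at most one rigid non-movable surface.
A theorem of Wilson says that the cubic form and the second Chern class confine
the threefold to a bounded family. It also locates the K\"ahler cone, or the
class of the surface, relative to the real elliptic curve and its Hessian.

We give a short proof. The Hodge index theorem bounds the volume of a divisor
from below by its cube, and a single projection of the elliptic curve then
replaces the case analysis based on the Steinian involution. Wilson's extra
hypothesis on the second Chern class, made when the Hessian is singular, is not
needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth, simply connected, complex projective Calabi--Yau
threefold, of Picard number $\rho$. The lattice $H^2(X,\Z)$ carries the cubic
form $F(D)=D^3$ and the linear form $c_2\cdot D$. Wilson asked in \cite{WilBd}
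whether these two forms confine $X$ to finitely many families. He proved that
they do if $\rho=2$, or if $X$ has no \emph{rigid non-movable surface}, that is,
no irreducible surface which persists under all small deformations and has no
moving multiple. In \cite{Wil3} he took up the case of $\rho=3$ and one such
surface. Our purpose is to give a simpler proof of the main theorem of that
paper.

We keep the standing convention of \cite{Wil3} that $X$ is \emph{general in
moduli}, so that every irreducible surface without a moving multiple is rigid
non-movable. The conclusions about the K\"ahler cone and the number of families
pass at once to special members of a family. The surfaces must however be
counted on the general member, since otherwise part (i) below is false
(Remark~\ref{rem:special}).

For $A\in H^2(X,\R)$ let $q_A$ be the quadratic form $K\mapsto A\cdot K^2$. Up
to a positive constant, its determinant is the Hessian $H(A)$ of $F$.

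\begin{main}
Let $X$ have $\rho=3$ and at most one rigid non-movable surface. Suppose that
the forms $F$ and $c_2$ on $H^2(X,\Z)$ are given, and that the plane cubic
$C=\{F=0\}$ is smooth. Then $X$ lies in a bounded family. Furthermore:

(i) If $C(\R)$ has two components, the positive cone on the bounded component
contains the K\"ahler cone.

(ii) If $C(\R)$ has one component and the Hessian curve is smooth, $X$ has a
rigid non-movable surface $E$. Its class lies in the closed half-cone over the
bounded component of the Hessian on which $H\ge0$.

(iii) If the Hessian curve is singular, $X$ has a rigid non-movable surface.
\end{main}

\begin{mainc}
Fix $F$ and $c_2$, with $\rho=3$ and $C$ smooth. If $b_3(X)$ is large enough,
then $X$ has at least two rigid non-movable surfaces.
\end{mainc}

In \cite{Wil3}, case (iii) carries the further hypothesis that the line $c_2=0$
contains no inflexion point of $C$. The proof there lists the components of the
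positive index cone for each range of the Hesse parameter, and uses the Steinian
involution to examine the possible positions of $E$ in turn. The same method is
used in \cite{WilTop} for any number of surfaces with $E^3\le0$. Recently Li
\cite{Li1,Li2} has proved boundedness for all $\rho\ge3$ with no condition on
the surfaces. That result is far more general, but its proof for smooth cubics
takes some thirty pages \cite[\S\S3--14]{Li2} and uses Birkar's theorem on
effective birationality. Its statement does not include the positions described
in (i) and (ii).

From now on $X$ is as in the Main Theorem and $E$ is its rigid non-movable
surface, with $E=0$ if there is none. Our proof is driven by one inequality.

\begin{prop}\label{prop:vol}
Let $D$ be a big real class. If $E^3\le0$, or if $D\cdot E^2\le0$, then
$\vol(D)\ge D^3$.
\end{prop}

Wilson proved this for movable $D$, and the idea of using it to propagate
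bigness is his \cite[\S4]{WilBd}. The extension allows us to dispense with the
index cone. For example, if $E^3\le0$, then the whole component of $\{F>0\}$
containing the K\"ahler cone is big. Its closure therefore contains no line, and
so it is the cone on a bounded component of $C(\R)$.

We use freely the minimal model program for threefolds \cite{KM}, the fact that
the minimal models of $X$ are smooth and connected by flops \cite{Kol}, and the
continuity of the volume \cite{Laz}. In Section~4 we also use Bogomolov's
inequality. We use no result of \cite{Wil3}, but we share with it the following
published facts.

\smallskip
(A) \cite[Proposition 1.1]{WilBd} The Calabi--Yau threefolds having a big
movable integral class $D$ with given values of $D^3$ and $c_2\cdot D$ form a
bounded family. Here \emph{movable} means lying in the closed cone $\Movb(X)$
generated by the linear systems without fixed components.

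\smallskip
(B) \cite[\S1, formula (1)]{WilBd} A flop changes $D^3$ into
$D^3-\sum(D\cdot\eta_i)^3$ and $c_2\cdot D$ into
$c_2\cdot D+2\sum D\cdot\eta_i$, where the $\eta_i$ are finitely many curve
classes in the contracted ray. Also $c_2\ge0$ on nef classes \cite{Miy}.

\smallskip
(C) \cite[\S2]{WilBd}, after \cite{Reid,Gr}. A rigid non-movable surface $E$
becomes the exceptional divisor of a primitive contraction on some minimal
model, so that $E\notin\Movb(X)$, and it has $E^3\le9$. If a primitive
contraction of $X$ itself maps $E$ to a point, then $c_2\cdot E=12-2E^3$. In
that case $E$ is normal if $E^3=8$, and $E\cong\P^2$ if $E^3=9$.

\smallskip
Section~1 decomposes a big class as $D=\Delta+\lambda E$ with $\Delta$ big and
movable, and proves Proposition~\ref{prop:vol}. Section~2 proves (i)--(iii).
Boundedness then comes down to bounding $\lambda E$ for one class $D$, which we
do in Section~3 when $C(\R)$ has two components and in Section~4 when it has
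one.

\section{The volume and the cubic form}

We identify the divisor classes on all minimal models of $X$. Products are taken
on $X$ unless we say otherwise. If $E\ne0$, the Hodge index theorem on a
resolution of $E$ shows that $q_E$ has exactly one positive eigenvalue. The
first lemma is a standard form of the divisorial Zariski decomposition.

\begin{lem}\label{lem:zar}
A big rational class can be written $D=\Delta+N$, where $\Delta$ is a rational
class which is nef and big on some minimal model $X'$ and has cube $\vol(D)$
there, and $N=\lambda E$ with $\lambda\ge0$. If $N\ne0$, then $\Delta^2\cdot E=0$
on $X'$, and $\lambda$ is the least $t$ for which $D-tE$ is movable. If $D$ is
integral, so is $6\Delta$.
\end{lem}

\begin{proof}
Run the minimal model program for a klt pair $(X,\varepsilon D_0)$, with
$D_0\sim_\Q D$ effective. It ends with a $\Q$-factorial canonical threefold $Y$
with $K_Y=0$, on which the transform $D_Y$ is nef and $D_Y^3=\vol(D)$. A
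contracted surface has no moving multiple, so only $E$ can be contracted. A
$\Q$-factorial terminalization $\phi:X'\to Y$ is a minimal model of $X$. Put
$\Delta=\phi^*D_Y$. Then $N=D-\Delta$ is effective and $\phi$-exceptional.

Suppose that $N\neq0$. The transform $E'$ of $E$ is then the only
$\phi$-exceptional divisor, so $\Delta^2\cdot E'=0$ on $X'$ and $-E'$ is
$\phi$-ample. Let $S$ be the minimal resolution of the normalization of $E'$. By
adjunction, $E'|_S-K_S$ is effective. We claim that $S$ is covered by curves
$\ell$ which are contracted by $\phi$ and have $K_S\cdot\ell\ge-3$. If
$\phi(E')$ is a curve, take the components of the general fibres. If it is a
point, then $-K_S$ is big, so $S$ is $\P^2$ or is ruled, and we take lines or
rulings.

Thus $-3\le E'\cdot\ell\le-1$ and $\Delta\cdot\ell=0$, while movable classes
have non-negative degree on $\ell$. The remaining assertions follow, since
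$\lambda=(D\cdot\ell)/(E'\cdot\ell)$.
\end{proof}

The class $\Delta$ is semiample on $X'$, so on $X$ some multiple of it moves
without fixed components. Hence $\Delta^2\cdot L\ge0$ for every ample $L$.

Let $p:W\to X$ and $p':W\to X'$ be a common projective resolution, and let $M$
be the pull-back of $\Delta$ from $X'$. It is nef and big, with $p_*M=\Delta$
and $M^3=\vol(D)$.

\begin{lem}\label{lem:hodge}
The form $q_\Delta$ has at most one positive eigenvalue, and
\begin{equation}\label{eq:key}
\Delta\cdot(\Delta+tN)^2\le\vol(D)\qquad\text{for all }t\in\R.
\end{equation}
In particular $\Delta\cdot N^2\le0$.
\end{lem}

\begin{proof}
For any class $K$ on $X$, the Hodge index theorem for $M$ gives
\[
\Delta\cdot K^2=M\cdot(p^*K)^2\le (M^2\cdot p^*K)^2/M^3 .
\]
(This inequality also appears in \cite[(3.1)]{Li2}.) So $q_\Delta\le0$ on a
hyperplane. The number $M^2\cdot p^*K$ is the product $\Delta^2\cdot K$ taken on
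$X'$, which for $K=\Delta+tN$ equals $\vol(D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
By continuity we may take $D$ rational. By \eqref{eq:key} with $t=0$ and $t=2$,
\[
D^3-N^3=\tfrac14\Delta^3+\tfrac34\,\Delta\cdot(\Delta+2N)^2\le\vol(D).
\]
This leaves the case where $\lambda>0$, $E^3>0$ and $D\cdot E^2\le0$. Put
$K_t=\Delta+tE$ and $f(t)=K_t^3$. There is a $t_0\ge\lambda$ with
$K_{t_0}\cdot E^2=0$. Then $K_{t_0}$ is orthogonal to the positive vector $E$
for the form $q_E$, so $f'(t_0)=3q_E(K_{t_0})\le0$. Hence $f'(t)\le0$ at a point
$t$ where $f$ attains its maximum on $[0,t_0]$. For this $t$,
\[
D^3\le K_t^3=\Delta\cdot K_t^2+\tfrac13 tf'(t)\le\vol(D).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:big}
Let $\Sigma$ be a connected subset of $\{F>0\}$ containing an ample class. If
$E^3\le0$, or if $D\cdot E^2\le0$ on $\Sigma$, then every class in $\Sigma$ is
big.
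\end{cor}

\begin{proof}
The big classes are open in $\Sigma$. They are also closed in $\Sigma$, since at
a limit $D$ we have $\vol(D)\ge D^3>0$.
\end{proof}

\begin{lem}\label{lem:ample}
If $E^3>0$, then $L\cdot E^2\le0$ for every ample class $L$.
\end{lem}

\begin{proof}
We may take $L$ rational. For large rational $t$ the big class $L+tE$ is not
movable, so its decomposition has $0<\lambda\le t$. Then
$L=\Delta-(t-\lambda)E$, and $\Delta\cdot E^2\le0$ by Lemma~\ref{lem:hodge}.
\end{proof}

\section{Projecting the real elliptic curve from a point}

We recall the shape of a smooth real plane cubic $\{G=0\}$; see \cite{BM}. It
has one unbounded (that is, non-contractible) component in $\P^2(\R)$, and at
most one bounded component. The rays of $\{G>0\}$ correspond bijectively to the
points off the curve. So $\{G>0\}$ has an \emph{outer} component, whose closure
contains all the lines over the unbounded component. It has one further
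component exactly when there is a bounded component, namely the positive cone on
it. In the real Hesse form $x^3+y^3+z^3-3kxyz$, the curve has two components
when $k>1$, and its Hessian is singular only for $k=0,-2$, when the curve has
one component.

Call a real class $A$ \emph{admissible} if $A^3>0$ and $q_A$ has exactly one
positive eigenvalue. Scale such a class so that $A^3=1$, and let $U$ be the
plane $\{u:A^2\cdot u=0\}$, which we identify with $H^2(X,\R)/\R A$. On $U$ we
have $q_A\le0$. Putting $s(u)=\sqrt{-A\cdot u^2}$, we get
\[
F(u+zA)=z^3-3s(u)^2z+u^3 .
\]
As a function of $z$, this decreases on $[-s(u),s(u)]$ and increases elsewhere.
Its critical values are
\[
g(u):=F(u-s(u)A)=u^3+2s(u)^3\qquad\text{and}\qquad F(u+s(u)A)=-g(-u).
\]
Note that $g(u)+g(-u)=4s(u)^3\ge0$. Up to a constant, the discriminant is the
binary sextic
\[
\delta(u)=g(u)g(-u)=4s(u)^6-(u^3)^2 .
\]

The function $g$ is homogeneous and $C^1$. Its differential at $u\neq0$ is the
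restriction to $U$ of the linear form $3(u-s(u)A)^2$. This form vanishes on $A$,
and it is non-zero because $C$ is smooth. Thus \emph{the zeros of $g$ on the
unit circle of $U$ are simple}. In particular $g$ changes sign at each of them.

We shall meet the following condition, which is open among admissible classes:
\begin{equation}\tag{$*$}
\text{there are }v_1,v_2,v_3\in U\text{ with }v_1+v_2+v_3=0
\text{ and all }g(v_i)<0 .
\end{equation}
Let $T$ be the set of all non-zero real classes $A$ whose polar conic $q_A=0$
meets the complex curve $C$ only in real points. The intersection varies
continuously with $A$, so $T\cup\{0\}$ is a closed cone.

\begin{lem}\label{lem:tripod}
Suppose that an admissible class $A$ satisfies $(*)$. Then:

{\rm(a)} $A\in T$, and $\{g>0\}$ consists of three sectors;

{\rm(b)} $C(\R)$ is connected, and $F$ has no zero on $T$;

{\rm(c)} if the Hessian curve is smooth, $A$ lies in the closure of the cone on
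its bounded component on which $H>0$.
\end{lem}

\begin{proof}
(a) Going round the origin we meet $v_1,-v_3,v_2,-v_1,v_3,-v_2$ in turn, and the
signs of $g$ at these points alternate. So $g$ vanishes on at least six rays.
Each gives a root of $\delta$, and two opposite rays give a double root. Hence
there are exactly six such rays, all the roots of $\delta$ are real, and
$\{g>0\}$ has three sectors, each containing one of the $-v_i$. If a complex
point $u+zA$ of $C$ lies on the polar conic, then $z$ is a multiple root of the
above cubic polynomial. So $\delta(u)=0$, we may scale $u$ to be real, and then
the multiple root $z$ is real. Thus $A\in T$.

(b) We join any point $u+zA$ of $\{F>0\}$ to $A$ within $\{F>0\}$. If
$z\ge s(u)$, the segment to $A$ will do. If $z<s(u)$, first move $z$ to $-s(u)$,
which increases $F$. Next move $u$ within its sector to some $-v_i$, keeping
$z=-s(u)$. From there take the segment to $A$, noting that
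$F(-v_i+zA)\ge-g(v_i)>0$ for all $z\ge-s(v_i)$. So $\{F>0\}$ is connected, and
therefore so is $C(\R)$.

With a real inflexion point as origin, the group $C(\R)$ is now $\R/\Z$. For
$B\in C(\R)$, two of the four solutions $K$ of $2K=-B$ are therefore not real.
The tangents at these points pass through $B$, which means that $B\cdot K^2=0$.
So $B\notin T$.

(c) We have $H(A)\ge0$. As the Hessian curve is smooth, $q_A$ has rank at least
two, and $A$ lies in the closure of a component $\Theta$ of $\{F>0,\,H>0\}$.
Since $q_A$ has a negative eigenvalue, the signature on $\Theta$ is $(1,2)$. So
each class in $\Theta$ is admissible and has $s(u)>0$ for $u\ne0$. For such a
class $g(u)$ and $g(-u)$ cannot vanish together, so the real roots of $\delta$
are simple. Their number is therefore constant on $\Theta$. It is six near $A$,
because $(*)$ is an open condition. Thus $\Theta\subset T$.

By (b), $F$ has no zero on $\overline\Theta\setminus\{0\}$, and so $\Theta$ is a
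component of $\{H>0\}$. It is not the outer one, since the unbounded components
of $C$ and of the Hessian meet, as do any two non-contractible loops in
$\P^2(\R)$.
\end{proof}

\begin{thm}\label{thm:dich}
One of the following holds.

{\rm(1)} $C(\R)$ has two components. The positive cone on the bounded one
contains the K\"ahler cone and consists of big classes.

{\rm(2)} $E^3>0$, and $E$ satisfies $(*)$.
\end{thm}

\begin{proof}
Let $P$ be the component of $\{F>0\}$ containing the K\"ahler cone. If $P$
consists of big classes, then its closure contains no line, so it is not the
outer component and (1) holds. By Corollary~\ref{cor:big}, this is the case when
$E^3\le0$.

Suppose that $E^3>0$, and take for $A$ the positive multiple of $E$ with
$A^3=1$. Let $\pi$ be the projection $u+zA\mapsto u$. An ample class $L$ has
$z\le0$ by Lemma~\ref{lem:ample}, so $g(\pi L)\ge L^3>0$. Let $\Omega$ be the
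component of $\{g>0\}$ containing the image of the K\"ahler cone, and put
\begin{equation}\label{eq:R}
\calR=\{u+zA\ :\ u\in\Omega,\ z\le0,\ F(u+zA)>0\}.
\end{equation}
The fibre of $\calR$ over $u\in\Omega$ is an interval containing $u-s(u)A$. So
$\calR$ is connected, and by Corollary~\ref{cor:big} it consists of big classes.

The closed convex cone $\Movb(X)$ contains no line and meets $\R E$ only at the
origin. Its image under $\pi$ is therefore closed and contains no line. By
Lemma~\ref{lem:zar} this image contains the image of the big cone, and hence
contains $\Omega$. So $\Omega$ is a sector of angle less than $180^\circ$.

Suppose that $g(v_3)<0$ for some $v_3\in-\Omega$. Since $g$ changes sign at the
two edges of $\Omega$, it is negative at vectors $v_1,v_2$ just outside them. We
can scale these so that $v_1+v_2=-v_3$, and (2) holds.

Otherwise $F(u+s(u)A)=-g(-u)\le0$ for all $u\in\Omega$. Then $F\le0$ on the
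boundary of the open set $\{u+zA: u\in\Omega,\ z<s(u)\}$, which must therefore
contain $P$. A point of $P$ with $z\le0$ lies in $\calR$. A point with $z>0$ is
the sum of $u-s(u)A\in\calR$ and a positive multiple of $E$. So $P$ consists of
big classes, and (1) holds.
\end{proof}

By Lemma~\ref{lem:tripod}(b), we are in case (1) if $C(\R)$ has two components,
and in case (2) if it has one. With Lemma~\ref{lem:tripod}(c), this proves
assertions (i), (ii) and (iii) of the Main Theorem.

\section{Boundedness for a curve with two real components}

We now let $X$ vary, identifying each $H^2(X,\Z)$ with a fixed lattice carrying
the given forms, and we fix a norm. Suppose that an integral class $D$ is big on
all the threefolds of some collection, and that its negative parts $N$ are
bounded. By Lemma~\ref{lem:zar}, the big movable integral classes
$6\Delta=6D-6N$ then form a finite set, and the collection is bounded by (A).

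If instead $\|N_n\|\to\infty$ on a sequence $X_n$, we choose ample classes $L_n$
of norm one and pass to a subsequence on which $L_n\to L$ and
$N_n/\|N_n\|\to B$. Then $\Delta_n/\|N_n\|\to-B$, and we claim that
\begin{equation}\label{eq:limit}
B\cdot L^2=0,\qquad B^2\cdot L\ge0,\qquad H(B)=0 .
\end{equation}
The first two hold because $N_n\cdot L_n^2$, $\Delta_n\cdot L_n^2$ and
$\Delta_n^2\cdot L_n$ are non-negative. The third holds because each of $q_B$
and $-q_B$ has at most one positive eigenvalue.

\begin{prop}\label{prop:two}
If $C(\R)$ has two components, then $X$ lies in a bounded family.
\end{prop}

\begin{proof}
Let $P$ be the positive cone on the bounded component, and fix an integral class
$D\in P$. It is big on every $X$, by Theorem~\ref{thm:dich}. Suppose that its
negative parts are unbounded, and take $L\in\overline P$ and $B$ as above.

The form $q_L$ is non-degenerate. Indeed, suppose that $L\cdot K\equiv0$ for
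some real $K\ne0$. As $C$ is smooth, $K$ is not proportional to $L$. The binary
cubic $F(xL+yK)=x^3L^3+y^3K^3$ then has just one real zero. But a line through a
point on or inside the bounded component meets both components of $C(\R)$.

So $q_L$, as a limit of the $q_{L_n}$, has signature $(1,2)$. By
\eqref{eq:limit} it is non-negative on the span of $L$ and $B$, which must
therefore be a line. This is impossible, since $H(B)=0$ and $H(L)\ne0$.
\end{proof}

\section{Boundedness for a curve with one real component}

In this section $C(\R)$ is connected, so $E\in T$ and $0<E^3\le9$. By
Lemma~\ref{lem:tripod}(b), $|F|$ is bounded below on $T$ by a positive multiple
of the cube of the norm. There are therefore only finitely many possibilities
for the class of $E$, and for each of them three possibilities for $\Omega$. We
fix $E$ and $\Omega$. This fixes $U$, $s$, and the set $\calR$ of
\eqref{eq:R}, whose classes are big on every $X$ under consideration.

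\begin{prop}\label{prop:one}
If $s$ is not identically zero, then $X$ lies in a bounded family.
\end{prop}

\begin{proof}
Fix an integral class $D$ in the interior of $\calR$, and suppose that
$\lambda_n\to\infty$ on some sequence. In \eqref{eq:limit}, $B$ is now a
positive multiple of $E$. With Lemma~\ref{lem:ample} this gives
$E^2\cdot L=E\cdot L^2=0$, that is, $L\in U$ and $s(L)=0$. The linear form $L^2$
is non-zero, and non-negative on $\calR$, so $q_D(L)=D\cdot L^2>0$.

On the plane $U$, the form $-q_E$ is positive semidefinite with kernel $\R L$.
Hence $q_{\Delta_n}=q_D-\lambda_nq_E$ is positive definite on $U$ for large $n$,
contrary to Lemma~\ref{lem:hodge}.
\end{proof}

It remains to consider $s\equiv0$. Then $E\cdot u\cdot K=0$ for all $u\in U$ and
all $K$, so $u|_E$ is numerically trivial by the Hodge index theorem. Write a
rational ample class as $L=u-tE$, with $u\in U$ and $t>0$. Then $u=L+tE$ is nef
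and big, and vanishes exactly on the curves in $E$. It defines a contraction
$\phi:X\to Y$ of $E$ to a point, which is primitive because all these curves are
orthogonal to $U$. Fix an integral class $D\in\Omega$. It lies in $\calR$, and
so $D=\phi^*D_Y$ with $D_Y$ big.

\begin{rem}
In \cite[\S4]{Wil3} this case is dealt with by asserting that the condition
$H(D-\lambda E)\ge0$ bounds $\lambda$. Here, however, $H(D-\lambda E)$ is
positive for all $\lambda>0$, so a further argument is required. Ours adapts the
proof of the positivity of $c_2$ and of its orbifold version \cite{Miy,SBW}. The
latter is applied to contracted surfaces in \cite{Xu}.
\end{rem}

For a vector bundle $\calV$ of rank three, put
$\disc(\calV)=c_2(\calV)-\frac13c_1(\calV)^2$. Bogomolov's inequality, in the
form given in \cite[Theorem 3.2]{Lan}, says that if $M$ is a nef and big divisor
on a smooth complex projective threefold and $\calV$ is slope semistable with
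respect to $M^2$, then $\disc(\calV)\cdot M\ge0$. We apply it with $p:W\to X$
and $M$ as in Section~1, where we are free to blow up $W$ further.

\begin{lem}\label{lem:bog}
Suppose that $\lambda>0$. Let $\calV$ be a vector bundle on $W$ which is
isomorphic to $p^*T_X$ away from $p^{-1}(E)$ and the exceptional locus of $p$.
Then $\disc(\calV)\cdot M\ge0$.
\end{lem}

\begin{proof}
The maps $p$ and $p'$ have the same exceptional divisors. These divisors, and
the transform of $E$, have degree zero with respect to $M^2$. So $\calV$ has
degree zero, and each saturated subsheaf of $\calV$ has the same degree as the
corresponding saturated subsheaf of $T_{X'}$ has with respect to $\Delta^2$ on
$X'$. This degree is at most zero, since $T_{X'}$ is semistable for every ample
class by Yau's theorem \cite{Yau}, and $\Delta$ is nef on $X'$. Thus $\calV$ is
semistable.
\end{proof}

\begin{prop}\label{prop:point}
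If $s\equiv0$, then $\lambda$ is bounded in terms of $D^3$ and $c_2\cdot D$.
Hence $X$ lies in a bounded family.
\end{prop}

\begin{proof}
We may assume that $\lambda>0$. Put $d=E^3$. By (C),
\begin{equation}\label{eq:numbers}
\Delta^3=D^3-d\lambda^3,\qquad E^2\cdot\Delta=-d\lambda,\qquad
c_2\cdot\Delta=c_2\cdot D+2(d-6)\lambda .
\end{equation}

\emph{The case $d\le7$.} Make $\Delta$ nef by $\Delta$-negative flops. By (B)
there are numbers $x_i>0$ with $\vol(\Delta)=\Delta^3+\sum x_i^3$ and
$2\sum x_i\le c_2\cdot\Delta$. Hence, as in \cite[\S2.4]{Li1},
\[
0<\vol(\Delta)\le\Delta^3+(\tfrac12c_2\cdot\Delta)^3 .
\]
The right-hand side is a cubic in $\lambda$ with leading coefficient
$(d-6)^3-d<0$. This bounds $\lambda$.

\emph{The case $d=8$.} Let $\calA$ be the bundle of differential operators of
order at most one on $\O_X(E)$, an extension of $T_X$ by $\O_X$. Applying them
to the section defining $E$ gives a map $\calA\to\O_X(E)$. It is surjective away
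from the finitely many singular points of $E$, and away from $E$ its kernel is
isomorphic to $T_X$. Choose $W$ so that the image of $p^*\calA$ is a line bundle
$\O_W(p^*E-G)$, with $G$ lying over those points. The kernel $\calV$ is then a
vector bundle with total Chern class $p^*c(T_X)/(1+p^*E-G)$, so
\[
\disc(\calV)=p^*c_2+\tfrac23(p^*E-G)^2 .
\]
Now $p^*E\cdot G\equiv0$. Also $M^2\cdot G=0$, so $M\cdot G^2\le0$ by the Hodge
index theorem. Lemma~\ref{lem:bog} and \eqref{eq:numbers} give
\[
0\le(c_2+\tfrac23E^2)\cdot\Delta=c_2\cdot D-\tfrac43\lambda .
\]

\emph{The case $d=9$.} Here $E\cong\P^2$. The bundle $\calV_0=T_X(-\log E)$ has
$c_1=-E$ and $\disc(\calV_0)=c_2+\frac23E^2$. This time \eqref{eq:numbers} gives
$\disc(\calV_0)\cdot\Delta=c_2\cdot D$, with no term in $\lambda$. We gain such
a term by modifying $\calV_0$ along a curve.

Since $\lambda>0$, the class $D_Y$ is not nef, and there is a $D_Y$-negative
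extremal contraction $\psi$ of $Y$. It is small, because $E$ is the only surface
on $X$ without a moving multiple. If its exceptional locus misses the point
$\phi(E)$, then its flop lifts to a $D$-negative flop of $X$ which is an
isomorphism near $E$. This flop preserves $\lambda$ and the formulae
\eqref{eq:numbers}, and by (B) it does not increase $c_2\cdot D$. Such flops
terminate, and we shall make no further use of the smoothness of $C$. So we may
assume that some irreducible curve contracted by $\psi$ passes through
$\phi(E)$.

This curve is a smooth $\P^1$, because $R^1\psi_*\O_Y=0$. Its strict transform
$\Gamma\cong\P^1$ therefore meets $E$ in a single point $x$. Put
$b=E\cdot\Gamma\ge1$, so that
\[
\Delta\cdot\Gamma=D\cdot\Gamma-\lambda b<-\lambda .
\]
The bundle $\calV_0|_\Gamma$ has degree $-b$ and receives a non-zero map from
$T_\Gamma(-x)=\O(1)$. Its smallest direct summand $\O(a)$ thus has
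$a\le-(b+1)/2$, whence $3a+b+2\le0$.

Let $\sigma:\tilde X\to X$ be the blow-up of $\Gamma$, with exceptional divisor
$G$ and fibre class $f$. Let $\calV$ be the kernel of the surjection from
$\sigma^*\calV_0$ to the pull-back of $\O(a)$ to $G$. It is a vector bundle,
with
\[
c_1(\calV)=-\sigma^*E-G,\qquad
\operatorname{ch}_2(\calV)=\sigma^*\operatorname{ch}_2(\calV_0)-af+\tfrac12G^2 .
\]
Since $\disc=\frac16c_1^2-\operatorname{ch}_2$ and $\sigma^*E\cdot G=bf$, we get
\[
\disc(\calV)=\sigma^*\disc(\calV_0)+(a+\tfrac13b)f-\tfrac13G^2 .
\]
Choose $W$ dominating $\tilde X$. The nef class $M$ pushes forward to a movable
class $\sigma^*\Delta-\mu G$, whose degree $\mu$ on $f$ is non-negative. We have
$G^2\cdot\sigma^*\Delta=-\Delta\cdot\Gamma$ and $G^3=2$. Lemma~\ref{lem:bog},
applied to the pull-back of $\calV$, now gives
\[
0\le c_2\cdot D+\tfrac13(3a+b+2)\mu+\tfrac13\Delta\cdot\Gamma
<c_2\cdot D-\tfrac13\lambda .\qedhere
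\]
\end{proof}

Propositions~\ref{prop:two}, \ref{prop:one} and \ref{prop:point} give
boundedness in all cases. With Section~2, this completes the proof of the Main
Theorem. The Corollary follows, because $b_3$ is bounded in a bounded family.

\begin{rem}\label{rem:special}
We close with an example, not used above, showing why the surfaces have to be
counted on a general deformation. Blow up a point $o\in\P^3$. Let $S_1$ and
$S_2$ be the strict transforms of a general cubic cone $f_3=0$ with vertex $o$
and of a general quintic $f_5=0$ through $o$. Take the double cover branched
along $S_1+S_2$, and blow up its curve of $A_1$ singularities. The result is a
Calabi--Yau threefold $X_0$. The Lefschetz theorem, applied to the preimage of
$S_1\cup S_2$, shows that it is simply connected with $\rho=3$.

Let $E$, $R$ and $R'$ be the surfaces lying over $o$, $S_1$ and $S_1\cap S_2$.
Consider the fibres of the projection $X_0\to\P^2$ from $o$, the preimages of
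lines in $\P^3$, and the plane sections of the birational model
$x_0^2f_3+f_5=0$ in $\P^4$. Of the three surfaces, the general curves of these
covering families meet only $E$, only $R$ and only $R'$ respectively. So the
three surfaces span the effective cone, and every other surface has a moving
multiple. The surfaces $R$ and $R'$ are ruled over curves of positive genus, and
do not deform \cite[\S2]{WilBd}. Thus $X_0$ has at most one rigid non-movable
surface.

If $\eta$ is the pull-back of a line in $\P^2$, then
\[
\bigl(x\eta+y(\eta+2E+R)+zR\bigr)^3=2y(6x^2+9xy+2y^2)-18xz^2 .
\]
This cubic is smooth with two real components, and the bounded one lies in the
region $y/x<0$. The displayed class has degree $4y$ on the fibres over $\P^2$,
and degree $x-y$ on the curve dominating the line in which $S_2$ meets the
exceptional plane. So $x>y>0$ on the K\"ahler cone, and the conclusion of (i)
fails for the special threefold $X_0$.
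\end{rem}

\end{document}
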